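\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\ST}{\mathcal{T}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Brane}{\operatorname{Brane}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Legendrian doubles, fillings, and local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ and $L'$ be exact Lagrangian fillings of a Legendrian link $\la$ in standard contact $\R^3$. Hughes and Roy proved that the Legendrian double $\La(L,L')$ has no embedded exact filling when $L$ and $L'$ induce different toric charts in the sheaf moduli $\SM_1(\la)$. We give a simpler proof. A Mayer--Vietoris argument shows that any filling $V$ of the double has the same cohomology as $L$. Every rank one local system on $L$ therefore extends across $V$, and this carries each point of one chart into the other. The proof uses no dimension count and no algebraic geometry, and it allows $V$ to have arbitrary Maslov class.
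\end{abstract}

\maketitle

\section{Introduction}

In this article, we give a short proof of the first main theorem of Hughes and Roy \cite[Theorem 1.1]{HR}, which obstructs exact Lagrangian fillings of Legendrian doubles. We regard a filling of the double as a cobordism between its two halves, and we transport local systems across it.

\subsection{Scientific context}
Ekholm \cite{Ekholm} glued two exact fillings $L,L'$ of a Legendrian to form a closed Legendrian $\La(L,L')$ of one dimension higher. The symmetric double $\La(L,L)$ was studied by Courte--Ekholm \cite{CE} and by Li \cite[Theorem 1.5]{Li2}. It has a filling diffeomorphic to the product of $L$ with an interval, and its sheaf category is the category of local systems on $L$. On the obstructive side, Treumann--Zaslow \cite{TZ} ruled out exact fillings of many Legendrian surfaces by showing that their sheaf moduli cannot contain the algebraic torus that a filling would induce.

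The argument of Hughes and Roy is of this last kind, and it is the only earlier proof of their theorem that we know. It has five steps \cite[Section 4.1]{HR}:
\begin{enumerate}
\item the sheaf moduli of the double is identified with the intersection of two toric charts, by a homotopy pullback formula of Li \cite{Li2};
\item a filling $V$ embeds an algebraic torus of rank $b_1(V)$ in this intersection;
\item a theorem of Chantraine \cite{Chantraine} gives $b_1(L)=b_1(L')$;
\item the half lives, half dies theorem gives $b_1(V)\geq b_1(L)$;
\item a lemma, whose proof is due to D.~Weng, shows that an open embedding between algebraic tori of equal rank is an isomorphism.
\end{enumerate}

Our guiding idea comes from Lagrangian cobordisms between closed exact Lagrangians, which are known in many settings to have the homology of either end; see Biran--Cornea \cite{BC}, Su\'arez \cite{Suarez} and Tanaka \cite{Tanaka}. We do not use those results.

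\subsection{Main results}
As in \cite{HR}, a filling is always an embedded, orientable, exact Lagrangian. Let $\la\subseteq(\R^3,\xi_{st})$ be a Legendrian link, and let $\SM_1(\la)$ be its moduli of microlocal rank one sheaves. We write $\ST_L\subseteq\SM_1(\la)$ for the toric chart induced by a filling $L$. Its definition, recalled in Section~\ref{sub: charts}, presupposes that $L$ has vanishing Maslov class.

\begin{theorem}[Hughes--Roy]\label{thm: main}
Suppose that two fillings $L$ and $L'$ of $\la$ induce different toric charts in $\SM_1(\la)$. Then the double $\La(L,L')$ has no embedded exact Lagrangian filling.
\end{theorem}

We deduce this from a statement about the topology of fillings.

\begin{theorem}\label{thm: cohomology}
Let $L$ and $L'$ be fillings of $\la$ with vanishing Maslov class, and let $V$ be any filling of $\La(L,L')$. Then restriction $H^*(V;\C)\to H^*(L;\C)$ is an isomorphism.
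\end{theorem}

The outside input is sheaf quantization of a single filling, Theorem~\ref{thm: quantization}. This is the result that defines the charts, and steps (1) and (2) above also rest on it. We use it only as a statement about functors, so $\SM_1(\la)$ enters only as a set. Steps (1) and (2) shrink to one Mayer--Vietoris triangle and a composition of fully faithful functors. Steps (3), (4) and (5) are replaced by the surjectivity of $\exp:\C\to\C^*$.

\begin{remark}
Step (2) needs $V$ to have vanishing Maslov class, although Theorem~\ref{thm: main} does not assume this. We prove in Lemma~\ref{lem: maslov} that the vanishing is automatic. A reader who includes it in the definition of a filling can skip that lemma.
\end{remark}

\begin{remark}
We do not reprove the other results of \cite{HR}, which concern isotopy classes of doubles and twist spuns. Example~\ref{ex: spun} shows that the cluster structure on the sheaf moduli of a twist spun \cite[Theorem 1.14]{HR} can in general describe only one component of that moduli.
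\end{remark}

\subsection{Organization}
Section~\ref{sec: topology} sets up fillings and doubles, and Section~\ref{sec: sheaves} states the facts about sheaves that we use. Theorems~\ref{thm: main} and~\ref{thm: cohomology} are proved in Section~\ref{sec: doubles}. Section~\ref{sec: spuns} contains the example just mentioned and is independent of the rest.

\section{Background - Fillings and doubles}\label{sec: topology}

\subsection{Fillings and their Legendrian lifts}
Give $J^1\R^n=\R^{2n+1}$ the contact form $\alpha=dz-y\,dx$, and let $\Sigma\subseteq J^1\R^n$ be a closed Legendrian. We need only $n=1,2$. A \emph{filling} of $\Sigma$ is an embedded orientable $(n+1)$-manifold $K\subseteq\R_t\times J^1\R^n$ such that, after a translation in $t$,
\begin{enumerate}
\item $K\cap\{t\leq -1\}$ is compact and $K\cap\{t\geq-1\}=[-1,\infty)\times\Sigma$;
\item $e^t\alpha|_K=df$ for a function $f$ that vanishes on $K\cap\{t\geq-1\}$.
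\end{enumerate}
We identify $\Sigma$ with $\{0\}\times\Sigma\subseteq K$. A filling need not be connected, but it has no closed components \cite{Gromov}, so $\Sigma$ meets every component of $K$.

On $K$ we have $d(z-e^{-t}f)=y\,dx+e^{-t}f\,dt$. Hence
\[
(x,\ t,\ z-e^{-t}f):K\longrightarrow\R^n\times\R\times\R
\]
is the front of a Legendrian $\wt K\subseteq J^1(\R^n\times\R)$ diffeomorphic to $K$, which we call the \emph{lift} of $K$. Over $t\geq-1$ this front is the product of the front of $\Sigma$ with an interval. The usual conical lift, used in \cite{Li2}, is obtained from it by the change of coordinates $(x,t,z)\mapsto(x,e^t,e^tz)$.

\subsection{The doubling construction}
Let $L$ and $L'$ be fillings of a link $\la\subseteq J^1\R$. Cover the front space $\R^3_{x,t,z}$ by the open sets
\[
U=\{t<1\},\qquad U'=\{t>-1\}.
\]

\begin{definition}
The \emph{double} $\La(L,L')\subseteq J^1\R^2$ is the closed Legendrian that agrees with $\wt L$ over $U$, and with the reflection of $\wt{L'}$ under $t\mapsto-t$ over $U'$.
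\end{definition}

The two prescriptions agree over $U\cap U'$, where both give the cylinder on $\la$. The model in \cite[Section 2.2]{HR} differs from this one by reparametrizing $t$ and multiplying $z$ by a positive function of $t$. Such a change is induced by a contactomorphism, so it does not affect fillability.

We identify $L$ with the part of the double lying over $U$. For a filling $V$ of the double, this gives inclusions $L\subseteq\La(L,L')\subseteq V$.

\section{Background - Sheaves and charts}\label{sec: sheaves}

\subsection{Microlocal monodromy}
All categories are derived and have coefficients in $\C$. For a Legendrian $\Sigma\subseteq J^1\R^n$, let $\Sh(\Sigma)$ be the category of sheaves on the front space $\R^n\times\R_z$ that have singular support in $\Sigma$, have perfect stalks, and vanish for $z\ll0$. For a manifold $X$, let $\Loc(X)$ be the category of locally constant complexes with perfect stalks. In particular, $\RHom(\C_X,\C_X)$ computes $H^*(X;\C)$.

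If $\Sigma$ has vanishing Maslov class, a grading and a spin structure on $\Sigma$ determine the \emph{microlocal monodromy} functor
\[
m_\Sigma:\Sh(\Sigma)\to\Loc(\Sigma);
\]
see \cite[Part 10]{Guillermou}. Spin structures always exist for us, since our manifolds are orientable of dimension at most three.

Over a region where the front is a product with an open interval, restriction to a slice is an equivalence of sheaf categories \cite[Propositions 2.7.8 and 5.4.5]{KS}. Thus $\Sh(\wt K)$ is unchanged if we cut $\wt K$ down to $t<1$, and we make no distinction between the two. Microlocal monodromy is defined locally, so it commutes with restriction to open sets and to such slices.

\subsection{Sheaf quantization}
The following theorem goes back to Guillermou \cite{Guillermou} and Jin--Treumann \cite{JT}. In this form it is \cite[Theorems 1.1--1.3]{Li2}, for a cobordism with empty negative end.

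\begin{theorem}\label{thm: quantization}
Let $K$ be a filling of $\Sigma$, equipped with a grading and a spin structure.
\begin{enumerate}
\item[(a)] Microlocal monodromy $m_K:\Sh(\wt K)\to\Loc(K)$ is an equivalence.
\item[(b)] Restriction $r_K:\Sh(\wt K)\to\Sh(\Sigma)$ to the slice $t=0$ is fully faithful.
\end{enumerate}
\end{theorem}

So $Q_K=r_K\circ m_K^{-1}:\Loc(K)\to\Sh(\Sigma)$ is fully faithful. If $\Sigma$ carries the grading and spin structure induced from $K$, locality gives a natural isomorphism
\begin{equation}\label{eq: boundary}
m_\Sigma(Q_K(E))\cong E|_\Sigma .
\end{equation}

\subsection{Toric charts}\label{sub: charts}
Fix a grading on $\la$. The points of $\SM_1(\la)$ are the isomorphism classes of sheaves $F\in\Sh(\la)$ for which $m_\la(F)$ is a rank one local system. If the grading extends over a filling $L$, the \emph{toric chart} $\ST_L\subseteq\SM_1(\la)$ is the image under $Q_L$ of the rank one local systems on $L$. For $F\in\SM_1(\la)$ we then have
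\begin{equation}\label{eq: chart}
F\in\ST_L\iff F\cong r_L(\wt F)\ \text{ for some }\wt F\in\Sh(\wt L).
\end{equation}
Indeed, given such an $\wt F$, the complex $m_L(\wt F)$ is a rank one local system along $\la$, and therefore on every component of $L$. The right side of \eqref{eq: chart} does not involve a choice of grading or spin structure on $L$.

\section{Legendrian doubles}\label{sec: doubles}

Throughout this section, $L$ and $L'$ are fillings of $\la$ with vanishing Maslov class, and $\La=\La(L,L')$.

\subsection{Sheaves on doubles}
Morphisms of sheaves on the double can be computed on one half. This can also be read off from Li's pullback square \cite[Section 6.2]{Li2}, but the direct proof is short.

\begin{lemma}\label{lem: half}
The functor $\Sh(\La)\to\Loc(L)$ given by $G\mapsto m_L(G|_U)$ is fully faithful.
\end{lemma}

\begin{proof}
For $F,G\in\Sh(\La)$ and an open set $W\subseteq\R^3$, put $h(W)=\RHom(F|_W,G|_W)$. There is a Mayer--Vietoris triangle
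\[
h(\R^3)\longrightarrow h(U)\oplus h(U')\longrightarrow h(U\cap U')\xrightarrow{\ +1\ }.
\]
The front is a product over $U\cap U'$, so $h(U\cap U')$ can be computed on the slice $t=0$. By Theorem~\ref{thm: quantization}(b) for $L'$, the map $h(U')\to h(U\cap U')$ is a quasi-isomorphism. Hence $h(\R^3)\to h(U)$ is one as well. Now apply Theorem~\ref{thm: quantization}(a) to $L$.
\end{proof}

\subsection{Fillings of doubles}
Let $V$ be a filling of $\La$. Its Maslov class vanishes by Lemma~\ref{lem: maslov} below. Choose a grading and a spin structure on $V$, and use their restrictions on $\La$ and $L$.

\begin{proof}[Proof of Theorem~\ref{thm: cohomology}]
Both functors in
\[
\Loc(V)\xrightarrow{\ Q_V\ }\Sh(\La)\xrightarrow{\ G\,\mapsto\, m_L(G|_U)\ }\Loc(L)
\]
are fully faithful. By \eqref{eq: boundary}, their composite is the restriction $E\mapsto E|_L$. Applying it to $\RHom(\C_V,\C_V)$ shows that $H^*(V;\C)\to H^*(L;\C)$ is an isomorphism.
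\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Suppose that $\La$ has a filling $V$. Let $F\in\ST_L$, write $F\cong r_L(\wt F)$ as in \eqref{eq: chart}, and put $E=m_L(\wt F)$. On each component of $L$, the complex $E$ is a shift of a rank one local system.

We first extend $E$ over $V$. The group $H_1(L;\Z)$ is free abelian, so the holonomy of $E$ is $\exp(a)$ for some $a\in H^1(L;\C)$. By Theorem~\ref{thm: cohomology}, the class $a$ extends to a class $a_V\in H^1(V;\C)$, and each component of $V$ contains exactly one component of $L$. Take the rank one local system on $V$ with holonomy $\exp(a_V)$, and shift it on each component to match $E$. The result $E_V$ satisfies $E_V|_L\cong E$.

Let $G=Q_V(E_V)\in\Sh(\La)$. By \eqref{eq: boundary} we have $m_L(G|_U)\cong E$, so $G|_U\cong\wt F$ by Theorem~\ref{thm: quantization}(a). In particular, $G|_{t=0}\cong F$. The reflection of $G|_{U'}$ is then an object of $\Sh(\wt{L'})$ that restricts to $F$, and \eqref{eq: chart} gives $F\in\ST_{L'}$.

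Thus $\ST_L\subseteq\ST_{L'}$. Exchanging the two halves gives $\ST_L=\ST_{L'}$, contrary to the hypothesis.
\end{proof}

\subsection{The Maslov class}
It remains to show that $V$ can be graded. We borrow the idea of quantizing a periodic object from Guillermou's treatment of the Maslov class of closed exact Lagrangians \cite{Guillermou}. Write $\Sh^\infty$ and $\Loc^\infty$ for the categories of Section~\ref{sec: sheaves} with arbitrary unbounded stalks allowed. We use two further forms of sheaf quantization.

\begin{enumerate}
\item[(A)] \emph{Theorem~\ref{thm: quantization} holds for $\Sh^\infty$ and $\Loc^\infty$.}

These categories are compactly generated, so part (a) is the statement about compact objects in \cite[Theorem 1.2]{Li2}. The corresponding statement in \cite[Theorem 1.3]{Li2} identifies $Q_K$ with the cobordism functor of \cite{Li1}. That functor is an instance of the fully faithful embedding of Nadler--Shende \cite{NS}, which has no finiteness condition on stalks.

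\item[(B)] \emph{A filling $V$ of $\La$, of any Maslov class, carries a locally constant sheaf of categories $\Brane_V$ whose fiber is the unbounded derived category of vector spaces. There is a fully faithful exact functor $\Gamma(V,\Brane_V)\to\Sh^\infty(\La)$. The sheaf $\Brane_V$ is pulled back along the stable Gauss map $V\to\mathrm{U}/\mathrm{O}$, and its monodromy around a loop is the shift by the Maslov index.}

The functor is the main result of \cite{JT}, where the symplectization of $J^1\R^2$ is viewed as an open subset of $T^*\R^3$. For the description of $\Brane_V$, see also \cite{Jin}.
\end{enumerate}

\begin{lemma}\label{lem: maslov}
Every filling $V$ of $\La$ has vanishing Maslov class.
\end{lemma}

\begin{proof}
By (A), the proof of Lemma~\ref{lem: half} applies unchanged to $\Sh^\infty(\La)$. Composing with (B) gives a fully faithful exact functor
\[
\Phi:\Gamma(V,\Brane_V)\to\Loc^\infty(L).
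\]
Suppose that on some component $V_0$ the Maslov class is $Na$, where $N>0$ and $a\in H^1(V_0;\Z)$ is primitive. Regard $a$ as a map $V_0\to S^1$.

The orientable $3$-manifold $V_0$ is parallelizable, so its Gauss map lifts to $\mathrm U$. Moreover, $V_0$ has the homotopy type of a $2$-complex and $\mathrm U(1)\to\mathrm U$ is $2$-connected. The Gauss map therefore factors through $a$ up to homotopy. So $\Brane_{V_0}$ is pulled back from a sheaf of categories on $S^1$ with monodromy $[N]$. The complex $\bigoplus_{j\in\Z}\C[jN]$, identified with its own shift by $N$, defines a section on $S^1$. Let $P$ be its pullback to $V_0$, extended by zero to the other components. Then $P\neq0$ and $P\cong P[N]$.

An idempotent endomorphism $e$ of $P$ acts by $0$ or $1$ on each one-dimensional cohomology group of a stalk. Transport around a loop of Maslov index $N$ shows that these scalars all agree. Hence $e$ or $1-e$ is invertible, so $P$ has no idempotents other than $0$ and $1$.

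On the other hand, $\Phi(P)$ is nonzero and isomorphic to $\Phi(P)[N]$, so it has cohomology in infinitely many degrees. Since $L$ is homotopy equivalent to a graph, $\operatorname{Ext}^i$ between local systems on $L$ vanishes for $i\geq2$. Thus $\Phi(P)$ is the direct sum of its shifted cohomology sheaves, and it has a nontrivial idempotent. This contradicts the full faithfulness of $\Phi$.
\end{proof}

\section{A remark on twist-spun Legendrian tori}\label{sec: spuns}

Cluster varieties are irreducible, whereas the fixed loci of powers of the cyclic shift on a Grassmannian generally have several components \cite{Fraser}. This is visible in one of the smallest cases to which \cite[Theorem 1.14]{HR} is applied.

\begin{ex}\label{ex: spun}
Consider the twist spun of the torus link $\la(2,4)$ by the third power of the K\'alm\'an loop. A microlocal rank one sheaf on it is given by lines $\ell_j\subseteq\C^2$, for $j\in\Z/6$, with $\ell_j\neq\ell_{j+1}$, and a gluing map $g\in\mathrm{GL}_2(\C)$ with $g\ell_j=\ell_{j+3}$.

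If at least three of the lines are distinct, then $g^2$ is scalar, so $g$ is scalar or traceless. Otherwise two lines alternate and $g$ exchanges them, so $g$ is traceless. The regular function $(\operatorname{tr}g)^2/\det g$ therefore takes only the values $4$ and $0$. Both occur: take $g=\operatorname{diag}(i,i)$ or $g=\operatorname{diag}(i,-i)$, and let the lines be spanned by the columns of $(v_1,v_2,v_3,gv_1,gv_2,gv_3)$ for generic vectors $v_j$. So the sheaf moduli is disconnected.

Since $g^2=-1$ in both cases, these matrices also give points of the top positroid cell of $\mathrm{Gr}(2,6)$ fixed by the third power of the signed cyclic shift. That fixed locus is disconnected for the same reason.
\end{ex}

\begin{thebibliography}{Ekh16}

\bibitem[BC13]{BC} P.~Biran and O.~Cornea, \emph{Lagrangian cobordism. I}, J. Amer. Math. Soc. \textbf{26} (2013), 295--340.

\bibitem[Cha10]{Chantraine} B.~Chantraine, \emph{Lagrangian concordance of Legendrian knots}, Algebr. Geom. Topol. \textbf{10} (2010), 63--85.

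\bibitem[CE17]{CE} S.~Courte and T.~Ekholm, \emph{Lagrangian fillings and complicated Legendrian unknots}, arXiv:1712.07849.

\bibitem[Ekh16]{Ekholm} T.~Ekholm, \emph{Non-loose Legendrian spheres with trivial contact homology DGA}, J. Topol. \textbf{9} (2016), 826--848.

\bibitem[Fra20]{Fraser} C.~Fraser, \emph{Cyclic symmetry loci in Grassmannians}, arXiv:2010.05972.

\bibitem[Gro85]{Gromov} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[Gui23]{Guillermou} S.~Guillermou, \emph{Sheaves and symplectic geometry of cotangent bundles}, Ast\'erisque \textbf{440} (2023); arXiv:1905.07341.

\bibitem[HR25]{HR} J.~Hughes and A.~Roy, \emph{Legendrian doubles, twist spuns, and clusters}, arXiv:2505.17901.

\bibitem[Jin20]{Jin} X.~Jin, \emph{Microlocal sheaf categories and the $J$-homomorphism}, arXiv:2004.14270.

\bibitem[JT24]{JT} X.~Jin and D.~Treumann, \emph{Brane structures in microlocal sheaf theory}, J. Topol. \textbf{17} (2024); arXiv:1704.04291.

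\bibitem[KS90]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. \textbf{292}, Springer, 1990.

\bibitem[Li21]{Li1} W.~Li, \emph{Lagrangian cobordism functor in microlocal sheaf theory I}, arXiv:2108.10914.

\bibitem[Li23]{Li2} W.~Li, \emph{Lagrangian cobordism functor in microlocal sheaf theory II}, arXiv:2308.05089.

\bibitem[NS20]{NS} D.~Nadler and V.~Shende, \emph{Sheaf quantization in Weinstein symplectic manifolds}, arXiv:2007.10154.

\bibitem[Su\'a14]{Suarez} L.~S.~Su\'arez, \emph{Exact Lagrangian cobordism and pseudo-isotopy}, arXiv:1412.0697.

\bibitem[Tan14]{Tanaka} H.~L.~Tanaka, \emph{In simply-connected cotangent bundles, exact Lagrangian cobordisms are h-cobordisms}, arXiv:1404.6273.

\bibitem[TZ18]{TZ} D.~Treumann and E.~Zaslow, \emph{Cubic planar graphs and Legendrian surface theory}, Adv. Theor. Math. Phys. \textbf{22} (2018), 1289--1345.

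\end{thebibliography}

\end{document}
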